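\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\large\bf Global solutions of the two-dimensional Boussinesq equations with non-decaying data and a necessary and sufficient condition for their boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Boussinesq equations in the plane,
$$
u_t+u\cdot\nabla u-\nu\Delta u+\nabla P=\theta e_2,\quad
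\theta_t+u\cdot\nabla\theta-\kappa\Delta\theta=\sigma u_2,\quad \dv u=0,
$$
with $\nu,\kappa\ge0$, $\nu+\kappa>0$ and a stratification $\sigma$ of either sign. We show that all bounded data, with bounded vorticity if $\nu=0$, generate a global solution, which is unique up to a change of frame. No decay, periodicity or smallness is assumed. The solution stays in $BMO$, but it can leave $L^\infty$ at once, and we give a necessary and sufficient condition for it to remain bounded. For $\sigma=0$ we obtain polynomial bounds in time. In particular, the vorticity is $O(\sqrt{t\log t})$ when $\nu>0$, which is sharp up to the logarithm.
\end{abstract}

\section{Introduction}

The Boussinesq equations are the basic model of an incompressible fluid driven by buoyancy. In $\R^2$ they read
\begin{align}\label{B}
\begin{cases}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla P=\theta e_2,\quad \dv u=0,\\
\theta_t+u\cdot\nabla\theta-\kappa\Delta\theta=\sigma u_2,\qquad (u,\theta)|_{t=0}=(u_0,\theta_0).
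\end{cases}
\end{align}
Here $\nu\ge0$ is the viscosity, $\kappa\ge0$ is the diffusivity, and $\theta-\sigma x_2$ is the total temperature. The background stratification is stable for $\sigma<0$ and unstable for $\sigma>0$. The vorticity $\omega=\partial_1u_2-\partial_2u_1$ satisfies
\begin{align}\label{vort}
\omega_t+\dv(u\omega)-\nu\Delta\omega=\partial_1\theta .
\end{align}
In what follows $\|\cdot\|_p$ is the norm of $L^p(\R^2)$, $C^\gamma$ is the space of bounded H\"older functions of order $\gamma\in(0,1)$, and $\jp{x}=(1+|x|^2)^{1/2}$. The constants $C$ and $c$ may change from line to line, and $a\lesssim b$ means $a\le Cb$. For decaying data, one of the two dissipations is enough to prevent blowup. This is due to Chae \cite{Ch} and, when $\kappa=0$, also to Hou and Li \cite{HL}:

\begin{thm}\label{classical}
Let $\sigma=0$, and let exactly one of $\nu,\kappa$ be positive. If $u_0,\theta_0\in H^3(\R^2)$ and $\dv u_0=0$, then \eqref{B} has a unique solution in $C([0,\infty);H^3)$.
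\end{thm}

For the fully dissipative case see \cite{CD}, and for rougher data see \cite{DP1,DP2,HK}. These works rely on the integrability of the temperature, so they do not cover convection that fills the whole plane, or two fluids separated by an infinite interface.

Without buoyancy, non-decaying flows are well understood. Serfati \cite{Se} solved the Euler equations for bounded velocity and vorticity. Giga, Matsui and Sawada \cite{GMS} solved the Navier--Stokes equations for bounded velocity, and Zelik \cite{Ze} and Gallay \cite{Ga} proved polynomial bounds in time. Euler flows that grow at infinity were studied in \cite{CoKo,CzK}. For \eqref{B} with $\nu,\kappa>0$ and $\sigma=0$, Sawada and Taniuchi \cite{ST} constructed solutions with bounded velocity, global in two dimensions, under restrictions on the temperature that exclude general bounded functions. To our knowledge, global solvability for general bounded data has remained open, even for $\nu,\kappa>0$ and $\sigma=0$. We settle this problem for all $\nu+\kappa>0$ and all $\sigma\in\R$.

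We first fix the function spaces. Let $\psi$ be a smooth function supported in $\{|\xi|\le2\}$ and equal to $1$ for $|\xi|\le1$. Put $S_j=\mathscr F^{-1}\psi(2^{-j}\cdot)\mathscr F$ and $\triangle_j=S_j-S_{j-1}$, cf.\ \cite{BCD}. We denote by $Y$ the space of functions for which the seminorm
$$
\|f\|_Y=\|f\|_{BMO}+\mathop{\rm ess\,sup}_{|x-y|\le1}|f(x)-f(y)|
$$
is finite. It contains $L^\infty$, and
\begin{align}\label{Yfacts}
|f(x)-f(y)|\lesssim\|f\|_Y\log(2+|x-y|),\qquad \|f-S_0f\|_\infty+\|\nabla S_0f\|_\infty\lesssim\|f\|_Y .
\end{align}
Let $w=c_0\jp{x}^{-5/2}$, with $c_0$ chosen so that $\int w=1$. A {\it solution} on $[0,T]$ is a weakly continuous map $(u,\theta):[0,T]\to L^2(w\,dx)$ with the given data and $\dv u=0$, such that
\begin{align}\label{class}
\sup_{0<t\le T}\big(\|u\|_Y+\|\theta\|_Y+\sqrt t\,\|\omega\|_\infty\big)<\infty,\qquad \nu\nabla u,\ \kappa\nabla\theta\in L^2(0,T;L^2(w)),
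\end{align}
and such that \eqref{vort} and the equation for $\theta$ hold in distributions. Nothing is assumed about the pressure. Consequently, if $h\in C^1([0,T];\R^2)$ and $h(0)=h'(0)=0$, the change of frame
\begin{align}\label{frame}
(u,\theta)\longmapsto\big(u(x+h(t),t)-h'(t),\ \theta(x+h(t),t)-\sigma h_2(t)\big)
\end{align}
gives another solution with the same data. We call a solution {\it normalized} if $\int u(t)w\,dx$ does not depend on $t$. Our main result is the following.

\begin{thm}\label{main}
Let $\nu,\kappa\ge0$, $\nu+\kappa>0$ and $\sigma\in\R$. Let $u_0,\theta_0\in Y$ with $\dv u_0=0$. If $\nu=0$, assume also that $\omega_0\in L^\infty$. Then \eqref{B} has exactly one normalized global solution, and every other solution is obtained from it by \eqref{frame}. It satisfies
\begin{align}\label{mainbound}
\|u(t)\|_Y+\|\theta(t)\|_Y+\min(1,\sqrt t)\,\|\omega(t)\|_\infty\le\exp(Ce^{Ct}).
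\end{align}
If moreover $\nabla u_0,\nabla\theta_0\in C^\gamma$, then $\nabla u,\nabla\theta\in L^\infty(0,T;C^\gamma)$ for all $T<\infty$.
\end{thm}

For $\sigma>0$ some solutions do grow exponentially: take $u_1=0$, and take $u_2$ and $\theta$ to be multiples of $e^{\lambda t}\cos kx_1$, where $(\lambda+\nu k^2)(\lambda+\kappa k^2)=\sigma$. We do not know whether the second exponential in \eqref{mainbound} is needed. Without stratification the growth is polynomial.

\begin{thm}\label{poly}
In Theorem \ref{main}, let $\sigma=0$ and $\theta_0\in L^\infty$. Then $\|\theta(t)\|_\infty\le\|\theta_0\|_\infty$, and for $t\ge2$,
\begin{align}\label{polybound}
\|\omega(t)\|_\infty+t^{-2}\|u(t)\|_Y\lesssim
\begin{cases}(t\log t)^{1/2},&\nu>0,\\ t^2\log t,&\nu=0.\end{cases}
\end{align}
\end{thm}

The power $t^{1/2}$ for the vorticity cannot be lowered. Indeed, the data $u_0=0$, $\theta_0=\tanh x_1$ give a vertical shear flow with $\omega(t)=\int_0^te^{(\nu(t-s)+\kappa s)\Delta}\partial_1\theta_0\,ds$, and this is at least $c\sqrt t$ at the origin for $t\ge1$.

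Next we ask when the solution stays in $L^\infty$. Let $\PP$ be the Leray projection and
$$
\cB(u,\theta)=(\PP(\theta e_2),\ \sigma u_2).
$$
The symbol of $e^{t\cB}$ is homogeneous of degree zero and smooth away from the origin, so $e^{t\cB}$ acts on $BMO$ modulo constants, cf.\ \cite{St}. Let $V(t)$ be the representative of $S_0e^{t\cB}(u_0,\theta_0)$ that vanishes at $x=0$.

\begin{thm}\label{bounded}
Let $0<T<\infty$. The solution $(u,\theta)$ in Theorem \ref{main} is bounded on $\R^2\times[0,T]$ if and only if $V$ is bounded on $\R^2\times[0,T]$.
\end{thm}

If $\sigma=0$, then $e^{t\cB}(u_0,\theta_0)=(u_0+t\PP(\theta_0e_2),\theta_0)$, and we obtain

\begin{cor}\label{cor}
In Theorem \ref{main}, let $\sigma=0$ and $u_0,\theta_0\in L^\infty$. If $S_0\PP(\theta_0e_2)$ is bounded, then $u$ is bounded on $\R^2\times[0,T]$ for every $T>0$. Otherwise $u$ is unbounded on $\R^2\times[0,T]$ for every $T>0$.
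\end{cor}

The first alternative holds, for instance, if $\theta_0\in\dot B^0_{\infty,1}$. The second holds for the smooth bounded function $\theta_0=\Delta(x_1x_2\log\jp{x})$, since the first component of $\PP(\theta_0e_2)$ is then $-\log\jp{x}+O(1)$. Thus $Y$ cannot be replaced by $L^\infty$ in Theorem \ref{main}. This is a low frequency counterpart of the mechanism of Elgindi and Masmoudi \cite{EM}.

Let us describe the method. As in \cite{Ga,Ze}, we localize the energy at a length $L(t)$ comparable to the distance travelled by the fluid, and we recover the speed $L'(t)$ from a Gagliardo--Nirenberg (GN) inequality. Since the velocity is unbounded, we use only differences of velocities, and each weight moves with the mean flow. For $\sigma=0$ and bounded $\theta_0$, the vorticity depends only logarithmically on $L$, and we get roughly $L'\lesssim L^{1/2}$. For $\sigma\ne0$, a particle that travels a distance $L$ changes $\theta$ by an amount of order $L$, and this gain is lost. We then use a weighted form of the enstrophy estimate of \cite{Ch,HL} and the limiting GN inequality. They give $L'\lesssim L\sqrt{\log L}$ on bounded time intervals, which still excludes blowup.

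The GN inequalities are given in Section 2. In Section 3 we prove estimates for periodic solutions that do not depend on the period. Theorems \ref{main}--\ref{bounded} are proved in Sections 4--6.

\section{Local GN inequalities}

For $R\ge1$ we write $w_R=R^{-2}w(\cdot/R)$ and $\|f\|_{p,R}=(\int|f|^pw_R\,dx)^{1/p}$. We have
\begin{align}\label{weight}
|\nabla w_R|\lesssim R^{-1}\jp{x/R}^{-1}w_R,\qquad|\Delta w_R|\lesssim R^{-2}w_R.
\end{align}
We use three translation invariant quantities:
\begin{gather*}
\cV_R(f)=\sup_{x}\inf_{a}\|f(x+\cdot)-a\|_{2,R},\qquad \cN_{p,R}(f)=\sup_x\|f(x+\cdot)\|_{p,R},\\
\cO_R(f)=\sup_{x,y}\frac{|f(x)-f(y)|}{(1+|x-y|/R)^{1/4}},
\end{gather*}
where $a$ runs over the constants. The John--Nirenberg inequality gives $\cV_R(f)\lesssim\|f\|_{BMO}$. Conversely, the mean oscillation of $f$ on a ball of radius $R$ is at most $C\cV_R(f)$, so for every $L\ge1$,
\begin{align}\label{YV}
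\|f\|_Y\lesssim\sup_{R\ge L}\cV_R(f)+\sup_{|x-y|\le L}|f(x)-f(y)|.
\end{align}

The pressure will be handled by the next lemma. It is a standard variant of the Calder\'on--Zygmund estimate, and we prove it in the Appendix.

\begin{lem}\label{CZ}
Let $0<\beta<1$ and $L^2_\beta=L^2(\jp{x}^{-2-2\beta}dx)$. For $f\in L^2_\beta$, the equation $\Delta g=\partial_i\partial_jf$ has a solution $g=T_{ij}f\in L^2_\beta$. It is unique up to a constant, and
$$
\inf_a\|T_{ij}f-a\|_{L^2_\beta}\lesssim\|f\|_{L^2_\beta}.
$$
\end{lem}

Note that $L^2(w)=L^2_{1/4}$. By scaling, the estimate holds uniformly for the weights $\jp{x/R}^{-2-2\beta}$. For a vector field $F\in L^2_\beta$ we define $(\QQ F)_i=\sum_jT_{ij}F_j$ and $\PP F=F-\QQ F$, modulo constants. Then $\QQ F$ depends only on $\dv F$. Also ${\rm curl}\,\QQ F=0$ and $\dv\PP F=0$, since both are harmonic and are sums of first derivatives of functions in $L^2_\beta$.

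The first estimate below localizes the GN inequality $\|u\|_\infty^2\lesssim\|u\|_2\|\omega\|_\infty$, cf.\ \cite{Ga,Ze}. The second is a form of the Brezis--Gallouet inequality \cite{BG}.

\begin{prop}\label{GN}
Let $u$ be smooth and divergence free, and let $R\ge1$. Then
\begin{align}
\cO_R(u)&\lesssim\cV_R(u)+\big(R\,\cV_R(u)\,\|\omega\|_\infty\big)^{1/2},\label{GN1}\\
\cO_R(u)&\lesssim1+\cV_R(u)+R\,\cN_{2,R}(\omega)\log^{1/2}\big(R(2+\|\omega\|_\infty)\big).\label{GN2}
\end{align}
\end{prop}

\noindent{\bf Proof.} Put $a(x)=\int u(x+y)w_R(y)dy$, which attains the infimum in $\cV_R(u)$. Given $x,y$, let $d=R+|x-y|$. On the ball $B(x,d)$, both $w_R(\cdot-x)$ and $w_R(\cdot-y)$ are at least $cR^{1/2}d^{-5/2}$. Comparing $a(x)$ and $a(y)$ with the mean of $u$ on this ball, we get
$$
|a(x)-a(y)|\lesssim(d/R)^{1/4}\cV_R(u).
$$
It remains to bound $|u(x)-a(x)|$. Since $\Delta u=(-\partial_2\omega,\partial_1\omega)$, the derivative in $r$ of the mean of $u$ over $\partial B(x,r)$ is bounded by the mean of $|\omega|$ over that circle. Comparing $u(x)$ with its mean on $B(x,\rho)$, we obtain for $0<\rho\le R$
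\begin{align}\label{mean}
|u(x)-a(x)|\lesssim\frac R\rho\,\cV_R(u)+\int_{|y|\le\rho}\frac{|\omega(x+y)|}{|y|}\,dy.
\end{align}
The integral is at most $2\pi\rho\|\omega\|_\infty$, and optimizing in $\rho$ gives \eqref{GN1}. For \eqref{GN2} we take $\rho=R$ and split the integral at $|y|=(2+\|\omega\|_\infty)^{-1}$. The inner part is at most $2\pi$, and the outer part is estimated by the Cauchy--Schwarz inequality. $\hfill\Box$

\begin{lem}\label{LP}
Let $u$ be smooth and divergence free. Assume that $|u(x)-u(y)|\le M(1+|x-y|)^{1/4}$ and $\|\omega\|_\infty\le\Omega$, where $M,\Omega\ge3$. Then for $0<\delta\le1$,
\begin{gather}
|u(x)-u(y)|\lesssim\Omega\delta+\Omega\log(M/\delta)\,|x-y|,\label{LP1}\\
\|\nabla u\|_\infty\lesssim\Omega\log(M+\|\omega\|_{C^\gamma}),\qquad\|\nabla u\|_{C^\gamma}\lesssim M+\|\omega\|_{C^\gamma}.\label{LP2}
\end{gather}
\end{lem}

\noindent{\bf Proof.} The kernel of $\nabla S_j$ has mean zero, so $\|\nabla S_ju\|_\infty\lesssim2^{3j/4}M$ for $j\le0$. For all $j$,
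$$
2^j\|\triangle_ju\|_\infty\lesssim\|\triangle_j\omega\|_\infty\lesssim\min(\Omega,\,2^{-j\gamma}\|\omega\|_{C^\gamma}).
$$
Write $u=S_{j_0}u+\sum_{j>j_0}\triangle_ju$, with $2^{j_0}$ comparable to $M^{-4/3}$. Splitting the sum at $2^j=1/\delta$ gives \eqref{LP1}. Splitting it at $2^{j\gamma}=1+\|\omega\|_{C^\gamma}$ gives the first bound in \eqref{LP2}. For the second bound take $j_0=0$. $\hfill\Box$

\section{Estimates for periodic solutions}

In this section $\nu,\kappa>0$, and the data are smooth and periodic in both variables. Then \eqref{B} has a global smooth solution with periodic $u,\theta,P$. This follows from the classical energy argument for the two-dimensional Navier--Stokes equations, because the coupling terms $\theta e_2$ and $\sigma u_2$ are linear and of order zero; cf.\ \cite[Chapter III]{Te}. We fix $A\ge1$ such that
$$
\nu+\kappa+|\sigma|+\|u_0\|_Y+\|\theta_0\|_Y\le A,
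$$
and we assume one of the two conditions
$$
{\rm(V)}\ \ \nu\ge1/A;\qquad\qquad{\rm(D)}\ \ \kappa\ge1/A\ \text{ and }\ \|\omega_0\|_\infty\le A.
$$
Unless stated otherwise, constants depend only on $A$. In particular, they do not depend on the period.

Define $L(t)$ by
\begin{align}\label{Ldef}
L'(t)=1+\cO_{L(t)}(u(t)),\qquad L(0)=1.
\end{align}
The right-hand side is continuous in $t$, Lipschitz in $L\ge1$, and at most $1+2\|u(t)\|_\infty$. Hence $L\in C^1[0,\infty)$. We also put
\begin{gather*}
M(t)=3+\sup_{s\le t}L'(s),\qquad\Omega(t)=3+\sup_{s\le t}\|\omega(s)\|_\infty,\\
\Theta(t)=1+\sup_{s\le t}\,\sup_{x,y}\frac{|\theta(x,s)-\theta(y,s)|}{1+|x-y|}.
\end{gather*}
Thus $1+t\le L(t)\le(1+t)M(t)$, and Lemma \ref{LP} applies to $u(s)$, $s\le t$, with $M(t)$ and $\Omega(t)$.

\begin{lem}\label{energy}
For $t\ge0$ and $R\ge L(t)$,
\begin{gather}
\cV_R(u(t))+\cV_R(\theta(t))\le Ce^{Ct},\label{E1}\\
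|\theta(x,t)-\theta(y,t)|\lesssim L(t)+|x-y|.\label{E2}
\end{gather}
In particular $\Theta\lesssim L$. If $\|\omega_0\|_\infty\le A$, then also
\begin{align}\label{E3}
\cN_{2,R}(\omega(t))\le Ce^{Ct}.
\end{align}
\end{lem}

\noindent{\bf Proof.} Fix $t$, $R\ge L(t)$ and $x_0\in\R^2$. Let $h$ solve
$$
h'(s)=\int u(h(s)+x,s)\,w_R(x)\,dx,\qquad h(t)=x_0 .
$$
For $0\le s\le t$ put
$$
v=u(h+\cdot)-h',\qquad\eta=\theta(h+\cdot)-\sigma h_2-d,\qquad\zeta=\omega(h+\cdot),
$$
where the constant $d$ is chosen so that $\int\eta(0)w_R=0$. Then $\int vw_R=0$ for all $s$, and $\|v(0)\|_{2,R}+\|\eta(0)\|_{2,R}\le C$. With $q=-\sum T_{ij}(v_iv_j)$ and some vector $a(s)$, the equations become
\begin{align}
v_s+v\cdot\nabla v-\nu\Delta v+\nabla q&=\PP(\eta e_2)+a(s),\label{veq}\\
\eta_s+v\cdot\nabla\eta-\kappa\Delta\eta&=\sigma v_2,\label{etaeq}\\
\zeta_s+v\cdot\nabla\zeta-\nu\Delta\zeta&=\partial_1\eta.\label{zetaeq}
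\end{align}

{\bf Step 1.} We bound the transport of the weight. Put
$$
\mu(s)=L'(s)L(s)^{-1/4}R^{-3/4}+R^{-2}.
$$
Since $R\ge L(t)\ge1+t$, we have
\begin{align}\label{mu}
\int_0^t\mu(s)\,ds\le\frac43+\frac14<2.
\end{align}
By \eqref{Ldef}, $|u(x,s)-u(y,s)|\le R\mu(s)(1+|x-y|/R)^{1/4}$. We average in $y$, using $\int\jp{y}^{1/4}w\,dy<\infty$, and then apply \eqref{weight}. This gives
\begin{align}\label{vbound}
|v|\lesssim R\mu\jp{x/R}^{1/4},\qquad|v\cdot\nabla w_R|+|\Delta w_R|\lesssim\mu\,w_R.
\end{align}

{\bf Step 2.} We prove \eqref{E1} and \eqref{E3}. In this step $\|\cdot\|$ stands for $\|\cdot\|_{2,R}$. Multiply \eqref{veq} by $vw_R$ and integrate. Constant vectors make no contribution, so Lemma \ref{CZ} with $\beta=1/4$ bounds the right-hand side by $C\|\eta\|\|v\|$. For the pressure we use Lemma \ref{CZ} with $\beta=1/2$. After a suitable constant is added to $q$,
\begin{align*}
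\Big|\int q\,v\cdot\nabla w_R\Big|&\lesssim R^{-1}\|\jp{x/R}^{-1/4}q\|\,\|v\|\\
&\lesssim R^{-1}\|\jp{x/R}^{-1/4}|v|^2\|\,\|v\|\lesssim\mu\|v\|^2,
\end{align*}
by \eqref{vbound}. Treating \eqref{etaeq} and \eqref{zetaeq} in the same way, we obtain
\begin{align}
\tfrac12\tfrac d{ds}\|v\|^2+\nu\|\nabla v\|^2&\le C\mu\|v\|^2+C\|\eta\|\|v\|,\label{ev}\\
\tfrac12\tfrac d{ds}\|\eta\|^2+\kappa\|\nabla\eta\|^2&\le C\mu\|\eta\|^2+C\|\eta\|\|v\|,\label{eeta}\\
\tfrac12\tfrac d{ds}\|\zeta\|^2+\nu\|\nabla\zeta\|^2&\le C\mu\|\zeta\|^2+\int\partial_1\eta\,\zeta\,w_R.\label{ezeta}
\end{align}
As $x_0$ is arbitrary, \eqref{ev}, \eqref{eeta}, \eqref{mu} and Gronwall's inequality give \eqref{E1}. The integral in \eqref{ezeta} is at most $\|\nabla\eta\|\|\zeta\|$. After an integration by parts, it is also at most $\|\eta\|(\|\nabla\zeta\|+C\|\zeta\|)$. We use the first bound in case (D) and the second in case (V). In the sum of \eqref{ev}--\eqref{ezeta} the gradient is then absorbed by the dissipation, and \eqref{E3} follows.

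{\bf Step 3.} We prove \eqref{E2}. The function $\vartheta=\eta-\sigma x_2-\eta(0,0)$ solves $\vartheta_s+v\cdot\nabla\vartheta=\kappa\Delta\vartheta$, and $|\vartheta(x,0)|\lesssim1+|x|$. By \eqref{vbound}, the function $R\jp{x/R}\exp(C\int_0^s\mu)$ is a supersolution for large $C$. The comparison principle applies, because $v$ is bounded and both functions grow at most linearly. Hence $|\vartheta(x,t)|\lesssim R+|x|$. Taking $R=L(t)$ and $x_0=y$, we get \eqref{E2}. $\hfill\Box$

\medskip

To use Proposition \ref{GN} we need a pointwise bound for $\omega$. For this we follow a single particle. Given $(x,t')$, let $X(s)$ be the trajectory of $u$ with $X(t')=x$, and write $\tilde f(y,s)=f(X(s)+y,s)$. Put
$$
b(y,s)=\tilde u(y,s)-\tilde u(0,s),\qquad g=\nabla\theta-\sigma e_2 .
$$
Then $|b(y,s)|\le L'(s)(1+|y|)$, and
\begin{align}
\tilde\omega_s-\nu\Delta\tilde\omega&=\dv\big((\tilde\theta-\tilde\theta(0,s))e_1-b\,\tilde\omega\big),\label{Dw}\\
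\tilde g_s-\kappa\Delta\tilde g&=-\nabla(b\cdot\tilde g).\label{Dg}
\end{align}
We will apply Duhamel's formula to these equations and evaluate it at $y=0$, $s=t'$. The heat kernel $G_s$ satisfies $\int|\nabla^kG_s(y)||y|^l\,dy\lesssim s^{(l-k)/2}$.

\begin{lem}\label{point}
Let $L,M,\Omega,\Theta$ be evaluated at time $t$. In case {\rm(V)} we have, uniformly in $2\le p<\infty$,
\begin{align}\label{PV}
\Omega\lesssim\Theta+(LM)^{2/p}\sup_{s\le t}\cN_{p,L}(\omega(s)),\qquad\text{if }\|\omega_0\|_\infty\le A.
\end{align}
In case {\rm(D)} we have
\begin{gather}
\|g(s)\|_\infty\lesssim\Theta\big(s^{-1/2}+(\Omega\log(M\Omega))^{1/2}\big),\qquad0<s\le t,\label{PG}\\
\Omega\lesssim(1+t)^2\,\Theta^2\log((1+t)M).\label{PD}
\end{gather}
\end{lem}

\noindent{\bf Proof.} {\it Case} (V). Let $t'\le t$, $0<\tau\le1$ and $s_0=\max(0,t'-\tau)$. By \eqref{Dw},
$$
|\omega(x,t')|\le\|e^{\nu(t'-s_0)\Delta}\omega(s_0)\|_\infty+C\sqrt\tau\,(\Theta+M\Omega).
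$$
We take $\tau=cM^{-2}$, so that the term containing $\Omega$ is at most $\Omega/2$. If $s_0=0$, the first term is at most $A$. Otherwise $t'-s_0=\tau$. Since $G_{\nu\tau}\lesssim\tau^{-1}L^2w_L$, Jensen's inequality then bounds the first term by $C(LM)^{2/p}\cN_{p,L}(\omega(s_0))$. This proves \eqref{PV}.

{\it Case} (D). Let $0<\tau\le1$ and $K=\sup_{s\le t}\min(s,\tau)^{1/2}\|g(s)\|_\infty$. Given $0<t'\le t$, put $\tau'=\frac12\min(t',\tau)$. On $[t'-\tau',t']$ we have $\|g\|_\infty\le K/\sqrt{\tau'}$. We use \eqref{Dg} on this interval and estimate $b$ by \eqref{LP1} with $\delta=\sqrt\tau$. This gives
$$
|g(x,t')|\le\frac{C\Theta}{\sqrt{\tau'}}+C\tau\,\Omega\log(M/\tau)\,\frac K{\sqrt{\tau'}}.
$$
For $\tau=c/(\Omega\log(M\Omega))$ with $c$ small we get $K\lesssim\Theta$, which implies \eqref{PG}. Since $\partial_1\theta=g_1$, the maximum principle for \eqref{vort} now yields
$$
\Omega\lesssim(1+t)\,\Theta\,(\Omega\log(M\Omega))^{1/2},\qquad\text{that is,}\qquad\Omega\lesssim(1+t)^2\Theta^2\log(M\Omega).
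$$
As $\Theta\lesssim(1+t)M$, this first gives $\log\Omega\lesssim\log((1+t)M)$ and then \eqref{PD}. $\hfill\Box$

\begin{prop}\label{apriori}
The periodic solution satisfies \eqref{mainbound}. If $\|\nabla u_0\|_{C^\gamma}+\|\nabla\theta_0\|_{C^\gamma}\le A$, then $\nabla u$ and $\nabla\theta$ are bounded in $L^\infty(0,T;C^\gamma)$ in terms of $A,\gamma,T$.
\end{prop}

\noindent{\bf Proof.} {\bf Step 1.} We first assume that $\|\omega_0\|_\infty\le A$. By \eqref{PV} with $p=2$ and \eqref{E3}, or by \eqref{PD}, we have
$$
\log(L\Omega)\lesssim1+t+\log M.
$$
We insert this, \eqref{E1} and \eqref{E3} into \eqref{GN2} with $R=L(t)$, and obtain
\begin{align}\label{Osg}
L'(t)\le Ce^{Ct}L(t)\log^{1/2}M(t).
\end{align}
The right-hand side is nondecreasing in $t$. Hence $M\le Ce^{Ct}LM^{1/2}$, and so $M\le Ce^{Ct}L^2$. Returning to \eqref{Osg}, we find
$$
\frac d{dt}(1+\log L)^{1/2}\le Ce^{Ct}.
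$$
Therefore $L$, $M$ and $\Omega$ are at most $\exp(Ce^{Ct})$. The bounds for $\|u\|_Y$ and $\|\theta\|_Y$ follow from \eqref{YV}, \eqref{Ldef}, \eqref{E1} and \eqref{E2}.

{\bf Step 2.} We remove the assumption on $\omega_0$ in case (V). Let $K\ge1$, and let $[0,t_1]\subset[0,1]$ be the largest interval on which $L\le2$ and $\sqrt t\,\|\omega\|_\infty\le K$. On this interval $\Theta\le C$, and \eqref{GN1} and \eqref{E1} give $L'(t)\lesssim K^{1/2}t^{-1/4}$. So the vector field under the divergence in \eqref{Dw} is at most $CK^{3/2}s^{-3/4}\jp{y}$. Since $\|e^{\nu t\Delta}\omega_0\|_\infty\lesssim t^{-1/2}\|u_0\|_Y$ for $t\le1$, Duhamel's formula from time $0$ gives
$$
\sqrt t\,\|\omega(t)\|_\infty\le C_0+CK^{3/2}t^{1/4},\qquad\text{while}\qquad L(t)\le1+CK^{1/2}t^{3/4}.
$$
Take $K=2C_0$. By continuity, $t_1\ge t_0$ for some $t_0>0$ depending only on $A$.

Next we apply $(I-S_0)\nabla^\perp\Delta^{-1}$ to the same Duhamel formula, where $\nabla^\perp=(-\partial_2,\partial_1)$. For $j\ge1$, the kernel of $\triangle_j\nabla^\perp\Delta^{-1}e^{\nu s\Delta}\dv$ has norm at most $C(1+4^js)^{-1}$ in $L^1(\jp{y}dy)$. Summing over $j$, we get for $t\le t_0$
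$$
\|(I-S_0)u(t)\|_\infty\le\|(I-S_0)u_0\|_\infty+C\int_0^t\log\frac2{t-s}\;s^{-3/4}\,ds\le C.
$$
Also $\|\nabla S_0u\|_\infty\lesssim\cV_2(u)\le C$. By \eqref{YV} and Lemma \ref{energy}, it follows that $\|u\|_Y+\|\theta\|_Y\le C$ on $[0,t_0]$. Now Step 1, applied from the initial time $t_0$ with a larger $A$, proves \eqref{mainbound}.

{\bf Step 3.} We prove the H\"older bound, with constants that may depend on $\gamma$ and $T$. Let $f=\omega$ in case (V) and $f=g$ in case (D). By Step 1 and \eqref{PG}, $\|f(t)\|_\infty\lesssim t^{-1/2}$. Moreover, the right-hand side of the corresponding equation \eqref{Dw} or \eqref{Dg} consists of first derivatives of functions bounded by $Cs^{-1/2}\jp{y}$. Hence for $0<r\le1$,
$$
\|\nabla e^{r\Delta}f(t)\|_\infty\lesssim r^{(\gamma-1)/2}\|f(0)\|_{C^\gamma}+\int_0^t\frac{s^{-1/2}\,ds}{r+t-s}\lesssim r^{(\gamma-1)/2}\,t^{-1/2}.
$$
This means that $\|f(t)\|_{C^\gamma}\lesssim t^{-1/2}$.

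If $\phi_t+u\cdot\nabla\phi-\varepsilon\Delta\phi=F$ with $\varepsilon\ge0$, the maximum principle for the function $(\phi(x)-\phi(y))/|x-y|^\gamma$ gives the usual estimate
\begin{align}\label{TD}
\|\phi(t)\|_{C^\gamma}\le\|\phi(0)\|_{C^\gamma}+\int_0^t\big(\|\nabla u\|_\infty\|\phi\|_{C^\gamma}+\|F\|_{C^\gamma}\big)\,ds.
\end{align}
In case (D) we apply it to \eqref{vort}. The first bound in \eqref{LP2} and the logarithmic Gronwall inequality then show that $\|\omega\|_{C^\gamma}\le C$. So in both cases $\int_0^T\|\nabla u\|_{C^\gamma}dt\le C$, by the second bound in \eqref{LP2}. Finally we apply \eqref{TD} to
$$
(\partial_t+u\cdot\nabla-\kappa\Delta)g_i=-\partial_iu\cdot g,
$$
and once more to \eqref{vort}. This bounds $g$, $\omega$ and $\nabla u$ in $L^\infty(0,T;C^\gamma)$. $\hfill\Box$

\section{Proof of Theorem \ref{main}}

In this section $\|\cdot\|$ is the norm of $L^2(w)$, and constants may depend on $T$.

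{\bf Step 1.} We collect some properties of solutions. Every solution can be normalized by \eqref{frame}. It suffices to solve
$$
h'(t)=\int\big(u(x+h(t),t)-u_0(x)\big)w\,dx,\qquad h(0)=0,
$$
where the right-hand side is continuous in $t$ and Lipschitz in $h$. Let $(u,\theta)$ be normalized. For any constant $a$,
$$
\frac d{dt}\int\theta w=\int(\theta-a)(u\cdot\nabla w+\kappa\Delta w)+\sigma\int u_2w,
$$
and this is bounded by \eqref{Yfacts}. Therefore
\begin{align}\label{log}
|u(x,t)|+|\theta(x,t)|\le C\log(2+|x|).
\end{align}
The interior Calder\'on--Zygmund estimate gives
$$
\|\nabla u\|_{L^p(B(x,1))}\lesssim p\,(\|\omega\|_\infty+\|u\|_Y)\lesssim p\,t^{-1/2}
$$
for all $x$ and all $p\ge4$. If $|f|\le C\log(2+|x|)$, it follows from H\"older's inequality that
\begin{align}\label{Yud}
\|f\,\nabla u\|\le\|f\|^{1-2/p}\Big(\int|f|^2|\nabla u|^pw\Big)^{1/p}\lesssim p\,t^{-1/2}\|f\|^{1-2/p}.
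\end{align}
In particular $\|u\cdot\nabla u\|\lesssim t^{-1/2}$. From now on $\PP F$ denotes the representative with $\int(\PP F)w=0$. We claim that
\begin{align}\label{mild}
u_t-\nu\Delta u=\PP(\theta e_2-u\cdot\nabla u)-\nu\int u\,\Delta w\,dx.
\end{align}
Indeed, the difference of the two sides has zero curl and zero divergence. After integration against a test function of $t$ it is harmonic in $x$. It equals its own mollification by a radial kernel, so it lies in $L^2(w)$ and is constant. Pairing with $w$ shows that the constant is zero.

The constants in this step depend only on $T$, on upper bounds for $\nu,\kappa,|\sigma|$, on $\|u_0\|+\|\theta_0\|$, and on the supremum in \eqref{class}.

{\bf Step 2.} We approximate the data. Let $0\le\chi\le1$ be smooth, supported in $B(0,2)$ and equal to $1$ on $B(0,1)$, and put $\chi_n=\chi(\cdot/n)$. Let $a_n,d_n$ be the means of $u_0,\theta_0$ on $B(0,2n)$. Write $u_0-a_n=\nabla^\perp\Psi_n$ with $\Psi_n(0)=0$, and consider
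$$
\nabla^\perp(\chi_n\Psi_n)=\chi_n(u_0-a_n)+\Psi_n\nabla^\perp\chi_n,\qquad\chi_n(\theta_0-d_n).
$$
By the John--Nirenberg and Morrey inequalities, $|\Psi_n|\lesssim n$ on $B(0,2n)$, so $\Psi_n\nabla^\perp\chi_n$ is uniformly bounded. Let $f$ be $u_0-a_n$ or $\theta_0-d_n$. Then $|f|\lesssim\log(2+n)$ on $B(0,4n)$ and $\int|\chi_nf|\lesssim n^2$. On a ball of radius $r\le n$ that meets $B(0,2n)$, the mean of $f$ is $O(\log(2n/r))$, while $\chi_n$ oscillates by $O(r/n)$. These facts show that the two functions above, extended with period $8n$, are bounded in $Y$ uniformly in $n$.

We add back $a_n,d_n$ and mollify at scale $1/n$. This gives smooth periodic data $(u_0^n,\theta_0^n)$ with $\dv u^n_0=0$, which are bounded in $Y$ and converge to $(u_0,\theta_0)$ in $L^2(w)$. By Leibniz's rule, a bound for $\omega_0$ in $L^\infty$, or for $\nabla u_0,\nabla\theta_0$ in $C^\gamma$, is inherited uniformly in $n$. Also $\|\theta_0^n\|_\infty\le\|\theta_0\|_\infty$.

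{\bf Step 3.} We prove existence. Solve \eqref{B} with these data and the coefficients $\nu_n=\nu+1/n$, $\kappa_n=\kappa+1/n$. Let $(u^n,\theta^n)$ be the normalized solution. Condition (V) holds uniformly in $n$ if $\nu>0$, and (D) does if $\nu=0$. The bounds of Proposition \ref{apriori} are invariant under \eqref{frame}. So they hold uniformly in $n$, and hence so do the estimates of Step 1. Multiplying \eqref{mild} by $u^nw$ and the temperature equation by $\theta^nw$, we also get
$$
\int_0^T\big(\nu_n\|\nabla u^n\|^2+\kappa_n\|\nabla\theta^n\|^2\big)dt\le C.
$$
By the equations, $\partial_tu^n$ and $\partial_t\theta^n$ are $O(t^{-1/2})$ in $H^{-2}_{\rm loc}$. Hence a subsequence converges weakly in $L^2(w)$, uniformly on bounded time intervals. For $t$ away from $0$, $u^n$ is bounded in $W^{1,4}_{\rm loc}$, so it converges locally uniformly in $\R^2\times(0,\infty)$. We can therefore pass to the limit in $u^n\omega^n$ and $u^n\theta^n$. The limit is a normalized solution. It satisfies \eqref{mainbound} and the H\"older bounds by lower semicontinuity.

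{\bf Step 4.} We prove uniqueness by Yudovich's method \cite{Yu}. Let $(u,\theta)$ and $(\bar u,\bar\theta)$ be normalized solutions with the same data. Put $z=u-\bar u$ and $\eta=\theta-\bar\theta$, so that $\int zw=0$. Since $\dv(u\cdot\nabla z)=\dv(z\cdot\nabla u)$, formula \eqref{mild} gives, for some vector $a(t)$,
$$
z_t+u\cdot\nabla z-\nu\Delta z=-z\cdot\nabla\bar u+\QQ\big(z\cdot\nabla(u+\bar u)\big)+\PP(\eta e_2)+a(t).
$$
Here $z_t-\nu\Delta z\in L^1(0,T;L^2(w))$ and $\nu\nabla z\in L^2(0,T;L^2(w))$, so we may test with $zw$. By Lemma \ref{CZ} and \eqref{Yud},
\begin{align}\label{zest}
\frac12\frac d{dt}\|z\|^2+\nu\|\nabla z\|^2\le C\|z\|^2+Cp\,t^{-1/2}\|z\|^{2-2/p}+I,
\end{align}
where $I=\int\PP(\eta e_2)\cdot z\,w$. For the temperature we write
\begin{align}\label{etadiff}
\eta_t+\dv(u\eta)-\kappa\Delta\eta=f_0+\dv f_1,
\end{align}
with $f_0=\sigma z_2-z\cdot\nabla S_0\bar\theta$ and $f_1=(S_0\bar\theta-\bar\theta)z$. By \eqref{Yfacts}, $|f_0|+|f_1|\lesssim|z|$.

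{\it Case} 1: $\kappa>0$. By \eqref{class} and \eqref{log} we may test \eqref{etadiff} with $\eta w$. This gives $\frac d{dt}\|\eta\|^2\lesssim\|\eta\|^2+\|z\|^2$. Also $|I|\lesssim\|\eta\|\|z\|$. We put $E=\|z\|^2+\|\eta\|^2$.

{\it Case} 2: $\kappa=0$, and hence $\nu>0$. We measure $\eta$ in a negative norm, as is done for decaying data in \cite{DP1,LLT}. Let $\phi=(1-\Delta)^{-1}\eta$ and $\Phi=(\phi,\nabla\phi)$. The operators $\nabla^k(1-\Delta)^{-1}$, $k\le2$, are bounded on $L^2$ and have kernels that decay exponentially at infinity. So they are bounded on $L^2(w)$, and
$$
|\Phi(x)|+\|\nabla\Phi\|_{L^2(B(x,1))}\lesssim\log(2+|x|).
$$
Since $\dv u=0$, we have the identity
$$
(1-\Delta)(u\cdot\nabla\phi)=\dv(u\eta)-\dv\big((\nabla u+\nabla u^T)\nabla\phi\big).
$$
It turns \eqref{etadiff} into
$$
\phi_t+u\cdot\nabla\phi=(1-\Delta)^{-1}\Big[f_0+\dv\big(f_1-(\nabla u+\nabla u^T)\nabla\phi\big)\Big].
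$$
Together with its gradient, this gives $\|\Phi_t+u\cdot\nabla\Phi\|\lesssim\|z\|+\||\Phi|\,\nabla u\|$. By \eqref{Yud},
$$
\frac d{dt}\|\Phi\|^2\lesssim\|\Phi\|^2+\|z\|^2+p\,t^{-1/2}\|\Phi\|^{2-2/p}.
$$
Modulo constants, $\PP(\eta e_2)=\PP(\phi e_2)-\Delta\phi\,e_2+\nabla\partial_2\phi$. An integration by parts gives $|I|\lesssim\|\Phi\|(\|z\|+\|\nabla z\|)$, and the gradient is absorbed by the left-hand side of \eqref{zest}. We put $E=\|z\|^2+\|\Phi\|^2$.

In both cases $E$ is bounded and absolutely continuous, $E(0)=0$, and
$$
E'\le Cp\,t^{-1/2}E^{1-1/p}\qquad\text{for all }p\ge4.
$$
If $E(s)=0$, it follows that $E(t)\le(2C(\sqrt t-\sqrt s))^p$ for $t>s$. Letting $p\to\infty$, we see that $E$ vanishes on an interval of fixed length after $s$. Hence $E=0$ on $[0,T]$. $\hfill\Box$

\section{Proof of Theorem \ref{poly}}

By the construction in Section 4, it suffices to prove \eqref{polybound} for the periodic solutions of Section 3 with $\sigma=0$ and $\|\theta_0\|_\infty\le A$. The maximum principle gives $\|\theta(t)\|_\infty\le\|\theta_0\|_\infty$, so $\Theta\le C$. By Proposition \ref{apriori} and a shift of the initial time, we may assume that $\|\omega_0\|_\infty\le A$. We use the notation of the proof of Lemma \ref{energy}, where now $|\eta|\le2A$. From \eqref{ev} and \eqref{mu} we get
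\begin{align}\label{lin}
\cV_R(u(t))\lesssim1+t,\qquad R\ge L(t).
\end{align}

{\bf Step 1.} Put $\ell=\log((1+t)M(t))$. We show that
\begin{align}\label{Om}
\Omega\lesssim((1+t)\ell)^{1/2}\ \text{ in case (V)},\qquad\Omega\lesssim(1+t)^2\ell\ \text{ in case (D)}.
\end{align}
The second bound is \eqref{PD}. For the first, let $p\ge2$ and multiply \eqref{zetaeq} by $|\zeta|^{p-2}\zeta w_R$. Integrating by parts and using \eqref{vbound}, we obtain
\begin{align*}
&\frac1p\frac d{ds}\|\zeta\|_{p,R}^p+\nu(p-1)\int|\zeta|^{p-2}|\nabla\zeta|^2w_R\\
&\qquad\lesssim\mu\|\zeta\|_{p,R}^p+(p-1)\int|\zeta|^{p-2}|\nabla\zeta|\,w_R+R^{-1}\int|\zeta|^{p-1}w_R.
\end{align*}
Since $\int w_R=1$ and $R^{-2}\le\mu$, the inequalities of Young and H\"older give
$$
\frac d{ds}\|\zeta\|_{p,R}^2\lesssim\mu\|\zeta\|_{p,R}^2+p.
$$
Hence $\cN_{p,R}(\omega(t))\lesssim(p(1+t))^{1/2}$ for $R\ge L(t)$. We insert this into \eqref{PV} and choose $p=2+\log(LM)\lesssim\ell$. This proves \eqref{Om}.

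{\bf Step 2.} By \eqref{GN1}, \eqref{lin} and $L\le(1+t)M$, we have
$$
M\lesssim(1+t)+\big((1+t)L\,\Omega\big)^{1/2}\lesssim(1+t)(M\Omega)^{1/2}.
$$
Thus $M\lesssim(1+t)^2\Omega$. Together with \eqref{Om}, this shows that $M$ grows at most polynomially, so $\ell\lesssim\log(2+t)$. Finally, $\|u\|_Y\lesssim1+t+M$ by \eqref{YV} and \eqref{lin}. These bounds give \eqref{polybound}. $\hfill\Box$

\section{Proof of Theorem \ref{bounded}}

Let $U=(u,\theta)$ be the normalized solution, and let constants depend on $T$. By \eqref{mild}, for each $j$,
$$
\partial_t\triangle_jU=\cB\triangle_jU+\triangle_jF,\qquad F=\big(\nu\Delta u-\PP\dv(u\otimes u),\ \kappa\Delta\theta-\dv(u\theta)\big).
$$
On the range of $\triangle_j$, the operator $\cB$ is a convolution with a Schwartz kernel. Hence
$$
D_j(t):=\triangle_jU(t)-\triangle_je^{t\cB}U(0)=\int_0^te^{(t-s)\cB}\triangle_jF(s)\,ds.
$$
Fix $x$ and $s$, and put $a=S_0U(x,s)$. Since $\dv u=0$, we may replace $u\otimes U$ by $u\otimes(U-a)$ and $\Delta U$ by $\Delta(U-a)$ in $F$. Therefore, for $j\le0$, the value of the integrand at $x$ is a finite sum of terms
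$$
2^j\int2^{2j}k(2^j(x-y))H(y)\,dy.
$$
Here $k$ lies in a bounded set of Schwartz functions, and $H$ is a component of $U-a$ or of $u\otimes(U-a)$. By \eqref{Yfacts}, $|H(y)|\lesssim(1+|a|)\jp{x-y}^{1/2}$. It follows that
$$
|D_j(x,t)|\lesssim2^{j/2}\Big(1+\int_0^t|S_0U(x,s)|\,ds\Big),\qquad j\le0.
$$
So $\sum_{j\le0}D_j$ converges locally uniformly, and by \eqref{log} it grows at most logarithmically. The function $S_0U-V-\sum_{j\le0}D_j$ also grows at most logarithmically, and its Fourier transform is supported at the origin. Hence it is constant in $x$. Evaluating at $x=0$, we see that this constant is bounded on $[0,T]$. We have proved that
\begin{align}\label{compare}
|S_0U(x,t)-V(x,t)|\le C+C\int_0^t|S_0U(x,s)|\,ds,\qquad x\in\R^2,\ 0\le t\le T.
\end{align}

(Necessity) If $U$ is bounded, then so is $S_0U$, and \eqref{compare} shows that $V$ is bounded.

(Sufficiency) If $V$ is bounded, we apply Gronwall's inequality to \eqref{compare} at each fixed $x$ and find that $S_0U$ is bounded. Since $U-S_0U$ is bounded by \eqref{Yfacts}, so is $U$. $\hfill\Box$

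\appendix
\section{Proof of Lemma \ref{CZ}}

By the mean value property, a harmonic function in $L^2_\beta$ is $O(\jp{x}^\beta)$ and is therefore constant. This gives uniqueness. Let $K$ be the kernel of $\partial_i\partial_j\Delta^{-1}$, which is even and homogeneous of degree $-2$. Since $\beta<1$, we have $\int|f|\jp{y}^{-3}dy<\infty$. So we can define
$$
g(x)=\tfrac12\delta_{ij}f(x)+{\rm p.v.}\int\big(K(x-y)-K(y)1_{|y|>1}\big)f(y)\,dy,
$$
and this function solves $\Delta g=\partial_i\partial_jf$. For $k\ge0$, put $B_k=B(0,2^k)$ and $[f]_k=(|B_k|^{-1}\int_{B_k}|f|^2)^{1/2}$. Then $\|f\|_{L^2_\beta}$ is comparable to the $\ell^2$ norm of the sequence $2^{-\beta k}[f]_k$. Let $a_k$ be the mean of $g$ on $B_k$. We use the $L^2$ bound for the part of $f$ in $B_{k+1}$, and $|\nabla K(y)|\lesssim|y|^{-3}$ for the rest. This gives
$$
[g-a_k]_k\lesssim\sum_{l>k}2^{k-l}[f]_l.
$$
Since $|a_k-a_{k-1}|\le2[g-a_k]_k$, we obtain
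$$
2^{-\beta k}[g-a_0]_k\lesssim\sum_{m=0}^k2^{-\beta(k-m)}\sum_{l>m}2^{-(1-\beta)(l-m)}\,2^{-\beta l}[f]_l.
$$
As $0<\beta<1$, Young's inequality for sequences completes the proof. $\hfill\Box$

\end{document}
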